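\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Operator estimates for the thick Neumann sieve]
{A short proof of the operator estimates for the thick Neumann sieve}
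\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega_\varepsilon$ be obtained from a domain $\Omega\subset\mathbb{R}^n$ by removing a flat
layer of thickness $2\varepsilon$ and reconnecting its two sides through many narrow passages.
A.~Khrabustovskyi (2024) estimated the rate at which the Neumann Laplacian on $\Omega_\varepsilon$
approaches, in the norm resolvent sense, a Laplacian with a $\delta'$-interaction.
We give a short direct proof of this theorem in all dimensions $n\ge2$, together with the
accompanying $L^2\to H^1$ and spectral estimates. The main step uses Harnack's inequality to
identify the flux through the passages exactly with the sum occurring in the hypothesis of the theorem.
The proof needs no bound on the capacity density of the openings, and it replaces
a minimum of two small quantities in the known rate by their product.
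\end{abstract}

\keywords{homogenization; Neumann sieve; operator estimates; $\delta'$-interaction; Harnack inequality}
\subjclass[2020]{35B27, 35P05, 47A55}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

A \emph{Neumann sieve} is an insulating wall with a large number of small openings.
If the openings are suitably scaled, then from a distance the wall looks like a semi-permeable
membrane: the flux across it is proportional to the jump of the solution.
This note concerns the error of that approximation for a wall of small positive thickness.

\subsection{State of the art}

Let the domain $\Omega\subset\R^n$ contain the hyperplane $\Gamma=\{x_n=0\}$. Remove the layer
$\{|x_n|\le\eps\}$, join the two remaining parts by narrow passages, and call the result $\Omega\e$.
Given $f\in L^2(\Omega)$, one wants to compare the solution of
\[
-\Delta u\e+u\e=f\ \text{ in }\Omega\e,\qquad \partial_\nu u\e=0\ \text{ on }\partial\Omega\e
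\]
with the solution of the homogenized problem
\[
-\Delta g+g=f\ \text{ in }\Omega\setminus\Gamma,\qquad
\partial_\nu g=0\ \text{ on }\partial\Omega,\qquad
\partial_ng^+=\partial_ng^-=\mu\,(g^+-g^-)\ \text{ on }\Gamma .
\]
The superscripts indicate traces from above and from below, and $\mu\ge0$ is the conductance of the
sieve per unit area.

For walls of zero thickness the subject goes back to Marchenko and Suzikov \cite{MS66};
variational treatments are due, among others, to Murat \cite{Mu85} and Damlamian \cite{Da85}.
Del Vecchio \cite{DelV87} considered thick walls with straight periodic passages and
proved convergence for each fixed $f$.
Bounds that are uniform in $f$, known as \emph{operator estimates}, were obtained by Khrabustovskyi,
first for zero thickness \cite{Kh23} and then for thick walls with passages of general shape and
position \cite{Kh24}. The main theorem of \cite{Kh24} asserts that
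\begin{equation}\label{known}
\|u\e-g\|_{L^2(\Omega\e)}\le C\sigma\e\|f\|_{L^2(\Omega)},\qquad
\sigma\e=\max\big\{\eps^{1/2},\ \zeta\e,\ \kappa\e,\ \min\{\eta\e,\rho\e^{1/2}\}\big\},
\end{equation}
along with three variants of this bound; the quantities entering $\sigma\e$ are recalled in
Section~\ref{sec:2}. Two companion theorems give the same rate in $H^1$, with a corrector, and for
the spectra. Later work has turned to non-local interface conditions \cite{EK25} and to random
sieves \cite{Ba25,Ba26}. We know of no proof of \eqref{known} other than the original one.

\subsection{Our goals}

The proof in \cite{Kh24} verifies the hypotheses of four abstract theorems on operators in varying
Hilbert spaces \cite{P06,AP21,KP21}. The verification uses cut-off functions at two scales,
pointwise gradient bounds for the cell potentials, a bound on the volume of each passage, and the
embeddings $H^2\subset L^p$ with a dimension-dependent $p$, whose constant has to be tracked
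as $p\to\infty$ when $n=4$. The two entries of the minimum in \eqref{known} come from separate arguments.

We aim at a proof that needs none of this. The one below consists of two local lemmas and one energy
identity. It relies only on textbook facts: the Poincar\'e, trace and first-order Sobolev
inequalities, difference quotients, and basic properties of harmonic functions \cite{GT}.
It also gives slightly more. The minimum in \eqref{known} is replaced by the product
$\rho\e^{1/2}\eta\e$, and one of the standing assumptions of \cite{Kh24},
condition \eqref{gamma} below, is not required.

\subsection{Sketch of the proof}

We keep the corrector $K$ of \cite{Kh24}, which is assembled from the harmonic potentials $U_k$ of the
individual passages. The corrected function fails to solve the problem in $\Omega\e$ for two main reasons.

First, it jumps across the ends of the passages. As in \cite{Kh23,Kh24}, we make $g$ constant near
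these ends. We do so by way of the mean of $g$ at the scale of the opening, and this leads to
a single scale-invariant estimate for all dimensions (Lemma~\ref{lem:glue}).

Second, each $U_k$ leaves a flux on the two half-spheres that bound its cell. Such surface terms are
familiar from the work of Cioranescu and Murat \cite{CM82} and Kacimi and Murat \cite{KM89} on
Dirichlet holes. By Harnack's inequality the flux density is comparable to its own average, whatever the shape of
the passage (Lemma~\ref{lem:flux}). Hence the flux acts on a test function as the conductance of the
passage times a difference of two weighted means. The hypothesis of \cite{Kh24} involves ordinary
means instead, but it holds for \emph{every} test function in $H^1$. We therefore add to the test
function one bump per cell, of controlled energy, so that the ordinary means reproduce the
weighted ones. The flux term is then exactly the sum in the hypothesis, and no remainder is left to estimate.

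Treating the jumps and the residual separately is in the spirit of Strang's lemma for
non-conforming finite elements \cite[Section~4.2]{Ci78}.

\subsection{Structure of the paper}

Section~\ref{sec:2} contains the assumptions and the statements. The lemmas are proved in
Section~\ref{sec:3} and the theorems in Section~\ref{sec:4}. For geometries that satisfy the
assumptions we refer to \cite[Sections~6 and~7]{Kh24}.

\section{Setting of the problem and main results}\label{sec:2}

We follow the notation of \cite{Kh24}, but objects indexed by $k$ do not carry the additional index $\eps$.
The norm and the scalar product of $L^2(E)$ are written $\|\cdot\|_E$ and $(\cdot,\cdot)_E$,
the mean of $v$ over $E$ is $\la v\ra_E$, and $\B(r,x)$ is the open ball with radius $r$ and centre $x$.

\subsection{The domain $\Omega\e$}

Let $n\ge2$, $x=(x',x_n)\in\R^n$ and $\Gamma=\{x_n=0\}$. Let $\Omega$ be a Lipschitz domain
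containing the layer $\{|x_n|<L\}$, where $0<L<\infty$. For $0<\eps\le L/8$ put
\[
O=\{|x_n|<L/2\},\quad O\e=\{|x_n|<\eps\},\quad \Gamma\e^\pm=\{x_n=\pm\eps\},\quad
\Omega\e^\pm=\Omega\cap\{\pm x_n>\eps\}.
\]
The \emph{passages} are countably many domains $T_k\subset O\e$ with disjoint closures.
Each $T_k$ opens into $\Omega\e^\pm$ through its \emph{face}
$D_k^\pm\subset\partial T_k\cap\Gamma\e^\pm$. That is, both faces are non-empty and
$\Omega\e^+\cup D_k^+\cup T_k\cup D_k^-\cup\Omega\e^-$ is open. We set
\[
T\e=\bigcup_kT_k,\qquad \Omega\e^\circ=\Omega\e^+\cup\Omega\e^-,\qquad
\Omega\e'=\Omega\e^\circ\cup T\e,\qquad
\Omega\e=\Omega\e'\cup\bigcup_k(D_k^+\cup D_k^-).
\]
Functions in $H^1(\Omega\e')$ may jump across the faces, while those in $H^1(\Omega\e)$ may not.

\subsection{Assumptions on passages}

Let $\B(d_k^\pm,x_k^\pm)$ be the smallest ball containing $D_k^\pm$; its centre lies on $\Gamma\e^\pm$.
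The first assumption is that there are radii $\rho_k$ such that, for either sign,
\begin{equation}\label{A1}\tag{A1}
4d_k^\pm\le\rho_k\le L/4,\qquad
\B(\rho_k,x_k^\pm)\cap\B(\rho_j,x_j^\pm)=\emptyset\quad(k\ne j).
\end{equation}
The second is the \emph{non-concentrating property}: for some $\zeta\e\le1/2$,
\begin{equation}\label{A2}\tag{A2}
\|v\|_{T\e}\le\zeta\e\|v\|_{H^1(\Omega\e)}\qquad\text{for all }v\in H^1(\Omega\e).
\end{equation}

To state the third, define half-balls, half-spheres and pairwise disjoint cells by
\[
B_k^\pm=\B(\rho_k,x_k^\pm)\cap\Omega\e^\pm,\qquad
S_k^\pm=\partial B_k^\pm\setminus\Gamma\e^\pm,\qquad
G_k=B_k^+\cup D_k^+\cup T_k\cup D_k^-\cup B_k^- .
\]
All of them lie in $O$. The conductance of the $k$-th cell is
\begin{equation}\label{Ck}
\CC_k=\min\big\{\|\nabla U\|^2_{G_k}:\ U\in H^1(G_k),\ U=1\text{ on }S_k^+,\ U=0\text{ on }S_k^-\big\}.
\end{equation}
The cell is connected and has finite volume (see Lemma~\ref{lem:noncon} for unbounded passages), and
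truncation does not increase the energy. So there is a unique minimiser $U_k$, it
satisfies $0\le U_k\le1$, and $\CC_k>0$.
We write $[h]=h^+-h^-$ for the jump of $h$ across $\Gamma$, and
\[
[h]_k=\la h\ra_{B_k^+}-\la h\ra_{B_k^-}
\]
for its discrete counterpart. The third assumption is that, for some non-negative
$\mu\in W^{1,\infty}(\Gamma)$ and some $\kappa\e>0$,
\begin{equation}\label{A3}\tag{A3}
\Big|\sum_k\CC_k[g]_k\overline{[h]_k}-(\mu[g],[h])_\Gamma\Big|
\le\kappa\e\|g\|_{H^2(O\setminus\Gamma)}\|h\|_{H^1(O\setminus\Gamma)}
\end{equation}
for all $g\in H^2(O\setminus\Gamma)$ and $h\in H^1(O\setminus\Gamma)$.

Conditions \eqref{A1}--\eqref{A3} are in force from now on. The letter $C$ denotes constants that
depend only on $n$, $L$ and $\|\mu\|_{W^{1,\infty}(\Gamma)}$.

\subsection{The operators $\A\e$ and $\A$}

Let $\A\e$ be the Neumann Laplacian in $L^2(\Omega\e)$, and let $\A$ be the self-adjoint operator in
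$L^2(\Omega)$ with the closed form
$\|\nabla h\|^2_{\Omega\setminus\Gamma}+\|\mu^{1/2}[h]\|^2_\Gamma$, $h\in H^1(\Omega\setminus\Gamma)$.
Put $\RR\e=(\A\e+\Id)^{-1}$ and $\RR=(\A+\Id)^{-1}$.
Let $\J\e:L^2(\Omega)\to L^2(\Omega\e)$ be the restriction; its adjoint $\J\e^*$ is the extension by zero.
For $f\in L^2(\Omega)$, the functions $u\e=\RR\e\J\e f$ and $g=\RR f$ are characterised by
\begin{align}
\label{weak:u}
(u\e,v)_{H^1(\Omega\e)}&=(f,v)_{\Omega\e}&&\text{for all }v\in H^1(\Omega\e),\\
\label{weak:g}
(g,h)_{H^1(\Omega\setminus\Gamma)}+(\mu[g],[h])_\Gamma&=(f,h)_\Omega
&&\text{for all }h\in H^1(\Omega\setminus\Gamma).
\end{align}

\subsection{Main results}

For $0<\delta\le1/4$ let
\[
\eta(\delta)=
\begin{cases}
|\ln\delta|^{-1/2},&n=2,\\
\delta^{1/2},&n=3,\\
\delta|\ln\delta|,&n=4,\\
\delta,&n\ge5.
\end{cases}
\]
Put $\eta\e=\sup_{k,\pm}\eta(d_k^\pm/\rho_k)$, $\rho\e=\sup_k\rho_k$ and
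\[
\tau\e=\max\big\{\eps^{1/2},\ \zeta\e,\ \kappa\e,\ \rho\e^{1/2}\eta\e\big\}.
\]
Since $\eta\e\le1$ and $\rho\e\le L/4$, we have $\tau\e\le C\sigma\e$, with $\sigma\e$ as in \eqref{known}.

\begin{theorem}\label{th1}
Each of the four operators
\[
\RR\e\J\e-\J\e\RR,\qquad
\J\e^*\RR\e-\RR\J\e^*,\qquad
\RR\e-\J\e\RR\J\e^*,\qquad
\J\e^*\RR\e\J\e-\RR
\]
has norm at most $C\tau\e$ as a map between the corresponding $L^2$ spaces.
\end{theorem}

For $g=\RR f$, the corrector of \cite{Kh24} is the function on $\Omega\e'$ given by
\[
K=
\begin{cases}
[g]_k\,(U_k-1)&\text{in }B_k^+,\\
\la g\ra_{B_k^-}+[g]_k\,U_k&\text{in }T_k,\\
[g]_k\,U_k&\text{in }B_k^-,\\
0&\text{outside the cells.}
\end{cases}
\]

\begin{theorem}\label{th2}
For every $f\in L^2(\Omega)$,
\begin{gather}
\label{th2:1}
\|u\e-g-K\|_{H^1(\Omega\e^\circ)}+\|u\e-K\|_{H^1(T\e)}\le C\tau\e\|f\|_\Omega,\\
\label{th2:2}
\|K\|_{\Omega\e}\le C\tau\e\|f\|_\Omega,\\
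\label{th2:3}
\Big|\,\|\nabla K\|^2_{\Omega\e'}-\|\mu^{1/2}[g]\|^2_\Gamma\Big|\le C\kappa\e\|f\|^2_\Omega .
\end{gather}
\end{theorem}

\begin{theorem}\label{th3}
The Hausdorff distance between the spectra of $\RR\e$ and $\RR$ is at most $C\tau\e$.
\end{theorem}

\begin{remark}\label{rem:compare}
Let $\GG(t)=t^{2-n}$ for $n\ge3$ and $\GG(t)=-\ln t$ for $n=2$.
Besides \eqref{A1}--\eqref{A3}, it is assumed in \cite{Kh24} that $\mu\in C^1(\Gamma)$, that
$\rho\e,\zeta\e,\kappa\e\to0$, that $\eps$ is small enough, and that
\begin{equation}\label{gamma}
\gamma\e=\sup_{k,\pm}\gamma_k^\pm\ \text{ is bounded in }\eps,\qquad
\text{where }\gamma_k^\pm=\rho_k^{1-n}/\GG(d_k^\pm).
\end{equation}
The inequality $\mu\ge0$ is then automatic: take $h=g$ in \eqref{A3} and let $\eps\to0$.
Thus Theorem~\ref{th1} contains the main theorem \cite[Theorem~2.3]{Kh24}.
Theorems~\ref{th2} and~\ref{th3} correspond to \cite[Theorems~2.5 and~2.7]{Kh24};
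for bounds on $K$ in terms of $\gamma_k^\pm$ see Remark~\ref{rem:K}.
\end{remark}

\section{Auxiliary estimates}\label{sec:3}

Let $B$ be a half-ball of radius $\rho$, let $S$ be the curved part of its boundary, and let $v\in H^1(B)$.
Scaling the Poincar\'e, trace and Friedrichs inequalities gives
\begin{gather}
\label{poincare}
\|v-\la v\ra_B\|_B\le C\rho\|\nabla v\|_B,\qquad
\|v-\la v\ra_B\|_{L^1(S)}\le C\rho^{n/2}\|\nabla v\|_B,\\
\label{friedrichs}
\|v\|_B\le C\rho\|\nabla v\|_B\quad\text{if }v=0\text{ on }S.
\end{gather}
As in \cite{Kh24}, we use the radial potentials
\[
V_k^\pm(x)=\min\Big\{1,\ \frac{\GG(|x-x_k^\pm|)-\GG(\rho_k)}{\GG(d_k^\pm)-\GG(\rho_k)}\Big\},
\qquad x\in B_k^\pm .
\]
They equal $1$ for $|x-x_k^\pm|\le d_k^\pm$ and vanish on $S_k^\pm$. Their energy is a dimensional
constant divided by $\GG(d_k^\pm)-\GG(\rho_k)$. Both $1-V_k^+$, extended by $0$, and $V_k^-$,
extended by $1$, are admissible in \eqref{Ck}. Since $1/\GG(\delta)\le\eta(\delta)^2$ for $\delta\le1/4$, we get
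\begin{equation}\label{V}
\CC_k\le\|\nabla V_k^\pm\|^2_{B_k^\pm}\le\frac{C\rho_k^{n-2}}{\GG(d_k^\pm/\rho_k)}
\le C\rho_k^{n-2}\eta\e^2 .
\end{equation}

\subsection{Three routine facts}

\begin{lemma}\label{lem:thin}
For $h\in H^1(O\setminus\Gamma)$,
\[
\eps^{-1}\|h\|^2_{O\e}+\sum_{k,\pm}\rho_k^{-1}\|h\|^2_{B_k^\pm}\le C\|h\|^2_{H^1(O\setminus\Gamma)} .
\]
\end{lemma}

\begin{proof}
Let $M(x')$ be the essential supremum of $|h(x',\cdot)|$ on $(-L/2,L/2)$. The one-dimensional Sobolev
inequality gives $\|M\|_{\R^{n-1}}\le C\|h\|_{H^1(O\setminus\Gamma)}$. It remains to note that $O\e$ has
height $2\eps$, that $B_k^\pm$ has height $\rho_k$, and that for a fixed sign the sets $B_k^\pm$ have
disjoint projections to $\R^{n-1}$.
\end{proof}

The next lemma is standard elliptic regularity; cf.\ \cite[Lemma~3.7]{Kh23}.

\begin{lemma}\label{lem:H2}
If $g=\RR f$, then $\|g\|_{H^1(\Omega\setminus\Gamma)}+\|g\|_{H^2(O\setminus\Gamma)}\le C\|f\|_\Omega$.
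\end{lemma}

\begin{proof}
For the $H^1$ bound take $h=g$ in \eqref{weak:g}. Let $\psi\in C_0^\infty(-L,L)$ equal $1$ on $[-L/2,L/2]$.
Then $\wh g=\psi(x_n)g$ satisfies \eqref{weak:g} in the whole of $\R^n$, with the right-hand side
$\wh f=\psi f-2\psi'\partial_ng-\psi''g$. Let $\partial_j^t$, $j<n$, be the difference quotient with step $t$
in the variable $x_j$. Testing with $-\partial_j^{-t}\partial_j^t\wh g$ and using $\mu\ge0$, we obtain
\[
\|\partial_j^t\wh g\|^2_{H^1(\R^n\setminus\Gamma)}
\le\|\wh f\|_{\R^n}\|\nabla\partial_j^t\wh g\|_{\R^n\setminus\Gamma}
+\|\nabla\mu\|_{L^\infty}\|[\wh g]\|_\Gamma\|[\partial_j^t\wh g]\|_\Gamma .
\]
By the trace inequality, $\|\partial_j^t\wh g\|_{H^1(\R^n\setminus\Gamma)}\le C\|f\|_\Omega$ for all $t$.
This bounds every second derivative of $g$ in $O\setminus\Gamma$ except $\partial_n^2g$, which
equals $g-f-\sum_{j<n}\partial_j^2g$.
\end{proof}

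We shall apply \eqref{A2} to a function that is not known in advance to lie in $L^2(T\e)$.

\begin{lemma}\label{lem:noncon}
Let $w\in H^1_{\rm loc}(\Omega\e)$ and $N(w)^2:=\|\nabla w\|^2_{\Omega\e}+\|w\|^2_{\Omega\e^\circ}<\infty$.
Then $\|w\|_{T\e}\le2\zeta\e N(w)$, and so $w\in H^1(\Omega\e)$. In particular, each $T_k$ has finite volume.
\end{lemma}

\begin{proof}
The functions $w_j=\min\{|w|,je^{-|x|}\}$ satisfy $|\nabla w_j|^2\le|\nabla w|^2+w_j^2$ and belong to
$H^1(\Omega\e)$. Hence \eqref{A2} gives
$\|w_j\|^2_{T\e}\le2\zeta\e^2N(w)^2+\frac12\|w_j\|^2_{T\e}$. Absorb the last term and let $j\to\infty$.
For the final claim take $w=1$ in $T_k$, $w=V_k^\pm$ in $B_k^\pm$, and $w=0$ elsewhere.
\end{proof}

\subsection{Two estimates in a cell}

The first estimate will remove the jumps across the faces.

\begin{lemma}\label{lem:glue}
For $g\in H^2(B_k^\pm)$ there is $z_k^\pm\in H^1(B_k^\pm)$ that vanishes on $S_k^\pm$, equals
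$g-\la g\ra_{B_k^\pm}$ for $|x-x_k^\pm|<d_k^\pm$, and satisfies
\[
\|\nabla z_k^\pm\|_{B_k^\pm}\le
C\eta(d_k^\pm/\rho_k)\big(\|\nabla g\|_{B_k^\pm}+\rho_k\|\nabla^2g\|_{B_k^\pm}\big).
\]
\end{lemma}

\begin{proof}
The claim is invariant under translations and dilations, so let $x_k^\pm=0$, $\rho_k=1$ and
$d_k^\pm=\delta\le1/4$. Write $B_r$ for the concentric half-ball of radius $r\le1$, and put
\[
M=\|\nabla g\|_{H^1(B_1)},\qquad m(r)=\la g\ra_{B_r}=\la g(r\,\cdot)\ra_{B_1}.
\]
Let $a=1$ if $n\ge3$ and $a=1/2$ if $n=2$. H\"older's inequality and the embedding
$H^1(B_1)\subset L^{2n/(n-2a)}(B_1)$ give
\begin{equation}\label{small}
\|\nabla g\|_{B_r}\le Cr^aM,\qquad\text{hence}\qquad
|m'(r)|\le\la|\nabla g|\ra_{B_r}\le Cr^{a-n/2}M .
\end{equation}
With $\phi(x)=\min\{1,(2-|x|/\delta)_+\}$, the function
\[
z_k^\pm=\big(g-m(2\delta)\big)\phi+\big(m(2\delta)-m(1)\big)V_k^\pm
\]
equals $g-m(1)$ in $B_\delta$ and vanishes for $|x|=1$. By the Poincar\'e inequality in $B_{2\delta}$,
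the gradient of the first summand has norm at most $C\|\nabla g\|_{B_{2\delta}}$.
So \eqref{small} and \eqref{V} yield
\[
\|\nabla z_k^\pm\|_{B_1}\le CM\Big(\delta^a+\GG(\delta)^{-1/2}\int_\delta^1r^{a-n/2}\,dr\Big).
\]
The integral is at most $2$ for $n=2,3$, equals $|\ln\delta|$ for $n=4$, and is at most
$2\delta^{2-n/2}$ for $n\ge5$. In each case the bracket is at most $3\eta(\delta)$.
\end{proof}

The second estimate describes the flux of $U_k$. Its constant does not depend on the passage.

\begin{lemma}\label{lem:flux}
For $v\in H^1(G_k)$,
\[
(\nabla v,\nabla U_k)_{G_k}=\CC_k\big([v]_k+c_k\big),\qquad\text{where}\quad
\rho_k^{n-2}|c_k|^2\le C\|\nabla v\|^2_{B_k^+\cup B_k^-}.
\]
\end{lemma}

\begin{proof}
Let $r=|x-x_k^-|$ and reflect $U_k|_{B_k^-}$ evenly in $\Gamma\e^-$. As $d_k^-\le\rho_k/4$, we obtain
a non-negative harmonic function in the shell $\rho_k/4<r<\rho_k$. It vanishes on the outer sphere,
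and is therefore smooth up to it. Let $m$ be its minimum on the sphere $r=\rho_k/2$.
By Harnack's inequality, $m\le U_k\le Cm$ there. If $\Phi$ is the radial harmonic function equal to
$1$ at $r=\rho_k/2$ and to $0$ at $r=\rho_k$, the maximum principle gives
\[
m\Phi\le U_k\le Cm\Phi\qquad\text{for }\rho_k/2\le r\le\rho_k .
\]
All three functions vanish at $r=\rho_k$, so we may compare their normal derivatives.
It follows that $p=-\partial_\nu U_k$ is non-negative on $S_k^-$ and that $\sup p\le C\inf p$ there.
The same argument for $1-U_k$ gives these properties for $p=\partial_\nu U_k$ on $S_k^+$.

Next we have Green's formula
\[
(\nabla v,\nabla U_k)_{G_k}=\int_{S_k^+}vp\,ds-\int_{S_k^-}vp\,ds .
\]
Indeed, if $v$ vanishes on $S_k^+\cup S_k^-$, this is the Euler--Lagrange equation of \eqref{Ck}.
If $v$ is supported near $S_k^+\cup S_k^-$, where $U_k$ is smooth, it follows by integration by parts.
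Every $v$ is a sum of two such functions.

The choices $v=U_k$ and $v=1-U_k$ show that $\int_{S_k^\pm}p\,ds=\CC_k$. Consequently
$0\le p\le C\CC_k\rho_k^{1-n}$, and
\[
c_k=\int_{S_k^+}\big(v-\la v\ra_{B_k^+}\big)\frac{p}{\CC_k}\,ds
-\int_{S_k^-}\big(v-\la v\ra_{B_k^-}\big)\frac{p}{\CC_k}\,ds .
\]
The second inequality in \eqref{poincare} now gives the bound on $c_k$.
\end{proof}

\section{Proof of the main results}\label{sec:4}

Let $\|f\|_\Omega=1$, $u\e=\RR\e\J\e f$ and $g=\RR f$. Lemma~\ref{lem:H2} allows us to apply
Lemma~\ref{lem:thin} to both $g$ and $\nabla g$. With the Cauchy--Schwarz inequality for the means, this gives
\begin{equation}\label{g}
\|g\|^2_{H^1(O\e\setminus\Gamma)}\le C\eps,\qquad
\sum_{k,\pm}\|\nabla g\|^2_{B_k^\pm}\le C\rho\e,\qquad
\sum_{k,\pm}\rho_k^{n-1}|\la g\ra_{B_k^\pm}|^2\le C .
\end{equation}
Let $g^\circ$ equal $g$ in $\Omega\e^\circ$ and $0$ in $T\e$. The error to be estimated is
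\[
E=u\e-g^\circ-K .
\]

\subsection{The approximate solution}

On $\Omega\e'$ we have $\nabla K=[g]_k\nabla U_k$ in the $k$-th cell and $\nabla K=0$ outside the cells.
Thus $\|\nabla K\|^2_{\Omega\e'}=\sum_k\CC_k|[g]_k|^2$, and \eqref{A3} with $h=g$ proves \eqref{th2:3}.
In particular, $\|\nabla K\|^2_{\Omega\e'}\le C(1+\kappa\e)$.

Let $z$ equal the function $z_k^\pm$ of Lemma~\ref{lem:glue} in each $B_k^\pm$, and $0$ in the rest of $\Omega\e'$.
Both $K$ and $z$ vanish on the half-spheres. From \eqref{friedrichs}, \eqref{V} and \eqref{g} we obtain
\begin{gather}
\label{K:bulk}
\|K\|^2_{\Omega\e^\circ}\le C\sum_k\rho_k^2\,\CC_k|[g]_k|^2
\le C\eta\e^2\sum_k\rho_k^n|[g]_k|^2\le C\rho\e\eta\e^2,\\
\label{z}
\|z\|^2_{H^1(\Omega\e')}\le
C\eta\e^2\sum_{k,\pm}\big(\|\nabla g\|^2_{B_k^\pm}+\rho_k^2\|\nabla^2g\|^2_{B_k^\pm}\big)
\le C\rho\e\eta\e^2 .
\end{gather}
Now consider
\[
w=g^\circ+K-z .
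\]
It belongs to $H^1(\Omega\e^\circ)$. In $T_k$, and in the parts of $B_k^\pm$ where $|x-x_k^\pm|<d_k^\pm$,
it coincides with $\la g\ra_{B_k^-}+[g]_kU_k\in H^1(G_k)$. Hence it has no jumps, that is,
$w\in H^1_{\rm loc}(\Omega\e)$. The bounds above give $N(w)^2\le C(1+\kappa\e)$.
By Lemma~\ref{lem:noncon}, $w\in H^1(\Omega\e)$ and
\[
\|K\|_{T\e}=\|w\|_{T\e}\le C\zeta\e(1+\kappa\e)^{1/2}\le C\tau\e .
\]
Together with \eqref{K:bulk}, this proves \eqref{th2:2}.

\subsection{The residual}

We claim that
\begin{equation}\label{residual}
|(E,v)_{H^1(\Omega\e')}|\le C\tau\e\|v\|_{H^1(\Omega\e)}\qquad\text{for all }v\in H^1(\Omega\e).
\end{equation}

Let $\|v\|_{H^1(\Omega\e)}=1$. Define $\wt v=v$ in $\Omega\e^\circ$ and
$\wt v(x',x_n)=v(x',\pm2\eps-x_n)$ for $0<\pm x_n<\eps$. Then
$\|\wt v\|^2_{H^1(\Omega\setminus\Gamma)}\le2$.
Let $\beta_k\in C_0^\infty(B_k^+)$ be rescaled copies of one fixed function, with
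$\la\beta_k\ra_{B_k^+}=1$, so that $\|\beta_k\|^2_{H^1(B_k^+)}\le C\rho_k^{n-2}$.
With the numbers $c_k$ of Lemma~\ref{lem:flux}, put
\[
h=\wt v+\sum_kc_k\beta_k .
\]
The bumps have disjoint supports in $\Omega\e^+$, and $[h]_k=[v]_k+c_k$. So Lemma~\ref{lem:flux} gives
\begin{equation}\label{h}
\|h\|_{H^1(\Omega\setminus\Gamma)}\le C,\qquad [h]=[\wt v],\qquad
(\nabla K,\nabla v)_{\Omega\e'}=\sum_k\CC_k[g]_k\overline{[h]_k}.
\end{equation}
Test \eqref{weak:u} with $v$ and \eqref{weak:g} with $\wt v$, and subtract. In view of \eqref{h}, the result is
\begin{align*}
(E,v)_{H^1(\Omega\e')}
={}&(f,v)_{T\e}-(f,\wt v)_{O\e}+(g,\wt v)_{H^1(O\e\setminus\Gamma)}-(K,v)_{\Omega\e}\\
&+\Big\{(\mu[g],[h])_\Gamma-\sum_k\CC_k[g]_k\overline{[h]_k}\Big\}.
\end{align*}
In modulus, the first term is at most $\zeta\e$ by \eqref{A2}. The second and the third are at most
$C\eps^{1/2}$, by Lemma~\ref{lem:thin} for $\wt v$ and by \eqref{g}. The fourth is at most $C\tau\e$ by
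\eqref{th2:2}, and the term in braces is at most $C\kappa\e$ by \eqref{A3}. This proves \eqref{residual}.

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{th2}]
Only \eqref{th2:1} remains. The function $v=E+z=u\e-w$ lies in $H^1(\Omega\e)$.
By \eqref{residual} and \eqref{z},
\[
\|v\|^2_{H^1(\Omega\e)}=(E,v)_{H^1(\Omega\e')}+(z,v)_{H^1(\Omega\e')}\le C\tau\e\|v\|_{H^1(\Omega\e)} .
\]
Hence $\|E\|_{H^1(\Omega\e')}=\|v-z\|_{H^1(\Omega\e')}\le C\tau\e$, which is \eqref{th2:1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Theorem~\ref{th2} and \eqref{g},
\[
\|u\e-g\|_{\Omega\e}\le\|E\|_{\Omega\e}+\|K\|_{\Omega\e}+\|g\|_{O\e}\le C\tau\e .
\]
Thus the first operator, $X=\RR\e\J\e-\J\e\RR$, has norm at most $C\tau\e$.
Since $\J\e\J\e^*=\Id$, the other three are
\[
X^*,\qquad X\J\e^*,\qquad \J\e^*X-(\Id-\J\e^*\J\e)\RR .
\]
It remains to note that $\|\J\e^*\|=1$ and
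$\|(\Id-\J\e^*\J\e)\RR f\|_\Omega\le\|g\|_{O\e}\le C\eps^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We compare the resolvents in the larger space, as in Weidmann's notion of generalised
convergence; see \cite{PZ22}. The operator $\J\e^*\RR\e\J\e$ is the orthogonal sum of $\RR\e$ and a zero
operator. It has the same spectrum as $\RR\e$, because $\A\e$ is unbounded and so $0\in\sigma(\RR\e)$.
If $P,Q$ are bounded self-adjoint operators and $\dist(\lambda,\sigma(P))>\|P-Q\|$, then $Q-\lambda$ is
invertible by the Neumann series. So the Hausdorff distance between $\sigma(P)$ and $\sigma(Q)$ is at most
$\|P-Q\|$, and the claim follows from the fourth estimate of Theorem~\ref{th1}.
\end{proof}

\begin{remark}\label{rem:K}
Under the full assumptions of \cite{Kh24}, which for $n=2$ include $|\ln\rho_k|\le\frac12|\ln d_k^\pm|$,
the bound \eqref{th2:2} can be refined to
\[
\|K\|_{\Omega\e^\pm}\le C\sup_k\big(\rho_k(\gamma_k^\pm)^{1/2}\big)\|f\|_\Omega,\qquad
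\|K\|_{T\e}\le C\zeta\e\gamma\e^{1/2}\|f\|_\Omega .
\]
Indeed, \eqref{V} then gives $\CC_k\le\|\nabla V_k^\pm\|^2_{B_k^\pm}\le C\gamma_k^\pm\rho_k^{n-1}$.
Inserting this in \eqref{K:bulk} yields the first bound. For the second, apply Lemma~\ref{lem:noncon} to
$y=K+\sum_{k,\pm}\la g\ra_{B_k^\pm}V_k^\pm$, with $V_k^\pm$ extended by zero. This function has no jumps,
equals $K$ in $T\e$, and satisfies $N(y)^2\le C\gamma\e\|f\|^2_\Omega$ by \eqref{friedrichs} and \eqref{g}.
These are the bounds derived in the proof of \cite[Theorem~2.5]{Kh24}; in the statement of that theorem
the exponents of $\rho_k$ and $\gamma_k^\pm$ appear interchanged.
\end{remark}

\end{document}
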